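\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\kfunctor{K}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Spec{Spec}

\newcommand\eps{\varepsilon}
\newcommand\lie{\mathfrak g}
\newcommand\uradical{{\mathrm R_{\mathrm u}}}

\title{Locally isotropic elementary groups via polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a short proof of Voronetsky's theorem that a reductive group scheme of local isotropic rank \(\geq 2\) over a commutative ring has a canonical normal elementary subgroup, generated by a morphism from an affine space. The subgroup is defined as the set of endpoints of locally elementary polynomial curves, and the proof deals only with ordinary rings and groups.
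\end{abstract}

\section{Introduction}

Let \(K\) be a commutative ring with unit and \(n \geq 3\). Andrei Suslin \cite{suslin} proved that the elementary transvections generate a normal subgroup of \(\glin(n, K)\), and Giovanni Taddei \cite{taddei} extended this to all Chevalley groups of rank \(\geq 2\). The quotient by the elementary subgroup is the unstable \(\kfunctor_1\)-functor.

In a non-split reductive group scheme \(G\) the role of root subgroups is played by unipotent radicals. Victor Petrov and Anastasia Stavrova \cite{petrov-stavrova} attached an elementary group to a strictly proper parabolic subgroup of \(G\). They showed that it does not depend on the parabolic subgroup, and so is normal, if the isotropic rank is at least \(2\) at every maximal ideal. By a theorem of Alexander Luzgarev and Stavrova \cite{luzgarev-stavrova} this group is perfect, apart from the familiar exceptions over \(\mathbb F_2\).

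A locally isotropic group need not have any proper parabolic subgroup, as the automorphism group of an indecomposable projective module shows. Egor Voronetsky \cite{voronetsky} constructed the elementary subgroup \(\elem_G\) for every \(G\) of local isotropic rank \(\geq 2\). His main result \cite[theorems 1 and 2]{voronetsky} says that \(\elem_G\) is generated by local root elements with sufficiently divisible parameters, is independent of all choices, is generated by a morphism from an affine space, and is normal. The proof develops a calculus of relative elementary groups over non-unital ring objects in an ind-pro-completion of a category of presheaves. The later work \cite{steinberg, nilpotency} on \(\kfunctor_2\) and \(\kfunctor_1\) builds on this construction.

Here we prove the same result without that calculus. Generators of \(\elem_G\) are found in theorem \ref{generators}, and theorem \ref{root-form} translates this into the original formulation, including its ind-pro part. Generation by a morphism and normality are contained in theorem \ref{normal}. In theorem \ref{parabolic} we compare \(\elem_G\) with the groups of Petrov and Stavrova, whose normality theorem is thus reproved. The only outside input to these four theorems is the basic structure theory of reductive groups. We also deduce perfectness in theorem \ref{perfect}. For this supplement we import the local computation of \cite{luzgarev-stavrova}, as is done in \cite{voronetsky}.

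The argument has three steps. First, we define \(\elem_G(R)\) as the set of endpoints of polynomial curves that start at \(1\) and are elementary at every prime of \(R\). This group is canonical and normal by definition, so the problem is to find generators. Second, over a local ring each strictly proper cocharacter gives a group of ``small'' curves, visibly normalized by the centralizer of the cocharacter. This group turns out not to depend on the cocharacter. In rank \(\geq 2\) the centralizers generate the whole group, so no conjugates have to be computed. Third, a single patching lemma gives both inclusions between \(\elem_G\) and the group spanned by the generators.

Several ingredients are well known. The patching is the method of Daniel Quillen \cite{quillen} and Suslin \cite{suslin}, applied to isotropic groups in \cite{petrov-stavrova}. Lemmas \ref{coordinates}, \ref{spanning}, \ref{cube}, and \ref{denominators} are versions of \cite[theorem 2 and lemmas 10, 12, 14, 15]{petrov-stavrova}, and we give direct proofs. Expressing a root element through roots outside a hyperplane is also the basic device of \cite[lemmas 1, 8--10]{voronetsky}, and similar comparisons of unipotent congruence subgroups occur in the congruence subgroup problem \cite{raghunathan}. Endpoints of polynomial curves go back to Max Karoubi and Orlando Villamayor \cite{karoubi-villamayor}. Generic elements are used as in \cite{stepanov, voronetsky}.

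\section{Root coordinates}

Rings and algebras are commutative and unital. We fix a ring \(K\) and a reductive group scheme \(G\) over \(K\), and we regard schemes as functors on algebras. If \(U\) is a group scheme and \(I\) is an ideal of an algebra \(B\), then \(U(I)\) is the kernel of \(U(B) \to U(B / I)\). Free modules of finite rank are viewed as affine spaces. A morphism is \textit{pointed} if it preserves the base points, which are \(0\) in an affine space and \(1\) in a group.

Let \(A\) be a \(K\)-algebra. A cocharacter \(\lambda\) of \(G_A\) defines opposite parabolic subgroups \(P(\pm \lambda) = U(\pm \lambda) \rtimes L(\lambda)\). Here \(L(\lambda)\) is the centralizer of \(\lambda\), and \(U(\lambda)\) consists of all \(g\) such that \(\lim_{c \to 0} \lambda(c) g \lambda(c)^{-1} = 1\). The subgroup \(U(\lambda)\) is closed and smooth, and its Lie algebra is the sum of the positive weight spaces of \(\lambda\) \cite[theorem 4.1.7 and example 5.2.2]{conrad}.

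Let \(P = (P^+, P^-)\) be a pair of opposite parabolic subgroups of \(G_A\) with unipotent radicals \(U^\pm\). For an \(A\)-algebra \(B\) and an ideal \(I\) of \(B\) put
\[
    \elem_P(B) = \langle U^+(B), U^-(B) \rangle,
    \qquad
    \elem_P(I) = \langle U^+(I), U^-(I) \rangle.
\]
The pair is \textit{strictly proper} if in every geometric fiber \(U^+\) meets each simple factor non-trivially. Since everything splits \'etale locally, the condition on a fiber is open and closed on \(\Spec(A)\). If \(P^\pm = P(\pm \lambda)\), then we write \(\elem_\lambda\) for \(\elem_P\), and we call \(\lambda\) strictly proper when \(P\) is.

We need three standard facts. In the last two \(A\) is local and \(S\) is a maximal split torus of \(G_A\).
\begin{itemize}

    \item[(a)] The unipotent radical \(\uradical(Q)\) of a parabolic subgroup \(Q \leq G_A\) is isomorphic as a scheme to a vector bundle \cite[Exp. XXVI, corollary 2.5]{sga3}. Hence it is a retract of an affine space as a pointed scheme.

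    \item[(b)] Every parabolic subgroup of \(G_A\) has an opposite one, and every opposite pair is conjugate under \(G(A)\) to \(P(\pm \lambda)\) for a cocharacter \(\lambda\) of \(S\). See \cite[Exp. XXVI, 4.3.5 and 6.16]{sga3} and \cite[theorem 7.3.1]{gille}.

    \item[(c)] For every cocharacter \(\lambda\) the group \(G(A)\) is generated by \(U(\pm \lambda)(A)\) and \(L(\lambda)(A)\). This follows from the Gauss decomposition \cite[Exp. XXVI, 5.1 and 5.2]{sga3}.

\end{itemize}

Until the end of section \ref{local} the \(K\)-algebra \(A\) is local and \(S \leq G_A\) is a maximal split torus. Let \(\lie = \lie_0 \oplus \bigoplus_{\alpha \in \Psi} \lie_\alpha\) be the weight decomposition of the Lie algebra under \(S\). Let \(k\) be an algebraic closure of the residue field of \(A\), and let \(\Phi\) be the root system of \(G_k\) with respect to a maximal torus containing \(S_k\). A cocharacter of \(S\) is strictly proper if and only if it does not vanish identically on any irreducible component of \(\Phi\).

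The group \(G_A\) has \textit{isotropic rank} \(\geq 2\) if \(S\) is non-trivial on every component of \(\Phi\) and all components of the relative root system \(\Psi\) have rank \(\geq 2\). We use this in the following equivalent form.
\begin{itemize}

    \item[(\(*\))] For each irreducible component of \(\Phi\), the restrictions of its roots to \(S\) span a space of dimension \(\geq 2\).

\end{itemize}
Indeed, these restrictions form a set stable under the relative Weyl group \cite[Exp. XXVI, \S 7]{sga3}, so they span the same space as a component of \(\Psi\). The group \(G\) has \textit{local isotropic rank} \(\geq 2\) if this holds for \(A = K_{\mathfrak m}\) for all maximal ideals \(\mathfrak m\). Then it holds for all local \(K\)-algebras, because (\(*\)) is locally constant on the base for a fixed split torus and persists when the torus is enlarged.

\begin{lemma} \label{coordinates}
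    There are pointed \(S\)-equivariant morphisms \(X_\alpha \colon \lie_\alpha \to G_A\) for \(\alpha \in \Psi\) whose differentials at \(0\) are the inclusions \(\lie_\alpha \subseteq \lie\). For every cocharacter \(\lambda\) of \(S\) the product
    \[
        \prod_{\langle \alpha, \lambda \rangle > 0} X_\alpha
        \colon \bigoplus_{\langle \alpha, \lambda \rangle > 0} \lie_\alpha
        \to U(\lambda),
    \]
    taken in any order, is an isomorphism of schemes. If \(\langle \alpha, \lambda \rangle = 0\), then \(X_\alpha\) takes values in \(L(\lambda)\).
\end{lemma}
\begin{proof}
    Let \(\mathfrak u\) be the Lie algebra of \(U = U(\lambda)\). The coordinate algebras of \(U\) and \(\mathfrak u\) are non-negatively graded by \(\lambda\), and in each of them the augmentation ideal \(I\) is the part of positive degree. Consider a pointed equivariant morphism between \(U\) and \(\mathfrak u\), in either direction, which is the identity on the tangent spaces at the base points. By smoothness \(I^n / I^{n + 1} = \mathrm{Sym}^n(I / I^2)\), so the morphism induces isomorphisms modulo \(I^n\) for all \(n\). Since \(I^n\) lies in degrees \(\geq n\), the morphism is an isomorphism.

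    Lifting a basis of \(I / I^2\) made of \(S\)-weight vectors to weight vectors in \(I\), we get such a morphism \(U \to \mathfrak u\). To define \(X_\alpha\), do this for one \(\lambda\) with \(\langle \alpha, \lambda \rangle > 0\) and restrict the inverse morphism to \(\lie_\alpha\). Then for every \(\lambda\) we have \(\lambda(c) X_\alpha(v) \lambda(c)^{-1} = X_\alpha(c^{\langle \alpha, \lambda \rangle} v)\). So \(X_\alpha\) takes values in \(U(\lambda)\) or \(L(\lambda)\) as claimed, and the first paragraph applies to the product.
\end{proof}

We fix these morphisms and put \(\lie_\delta = 0\), \(X_\delta = 1\) for non-zero characters \(\delta \notin \Psi\). Equivariance will be used through the following remark: an equivariant polynomial map \(\lie_\beta \times \lie_\gamma \to \lie_\delta\) contains monomials of bidegree \((i, j)\) only if \(i \beta + j \gamma = \delta\). For example, lemma \ref{coordinates} gives
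\begin{equation} \label{sum}
    X_\alpha(v)\, X_\alpha(w)
    = X_\alpha(v + w) \prod_{j \geq 2} X_{j \alpha}(q_j(v, w))
\end{equation}
with \(q_j\) homogeneous of degree \(j\).

\begin{lemma} \label{spanning}
    Let \(\lambda\) be a strictly proper cocharacter of \(S\) and let \(\alpha \in \Psi\) satisfy \(\langle \alpha, \lambda \rangle = 0\). Consider all \(\beta, \gamma \in \Psi\) such that \(\langle \beta, \lambda \rangle \neq 0\) and \(\alpha = p \beta + \gamma\) with \(p \in \{1, 2\}\). For \(a \in \lie_\beta\) and \(b \in \lie_\gamma\) let \(N_{\beta \gamma}(a, b)\) be the component of \(\Ad(X_\beta(a)) b\) in \(\lie_\alpha\). These elements span the \(A\)-module \(\lie_\alpha\).
\end{lemma}
\begin{proof}
    The map \(N_{\beta \gamma}\) is linear in \(b\) and homogeneous of degree \(p \leq 2\) in \(a\). Evaluating it at basis vectors and at sums of two basis vectors, we see that its values span the same submodule as its coefficients. So by Nakayama's lemma it suffices to prove the claim over \(k\).

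    Let \(\tilde \alpha \in \Phi\) restrict to \(\alpha\), and let \(\Phi_0\) be its component. The roots of \(\Phi_0\) that are non-zero on \(\lambda\) span a non-zero subspace. It is stable under the reflection in any \(\delta \in \Phi_0\), since either \(\delta\) is one of these roots or the reflection permutes them. Thus the subspace is \(\mathbb R \Phi_0\), and some root \(\tilde \beta\) with \(\langle \tilde \beta, \lambda \rangle \neq 0\) forms an acute angle with \(\tilde \alpha\). If \(\Phi_0\) has type \(\mathsf G_2\), then \(\lambda\) vanishes on no roots of \(\Phi_0\) except \(\pm \tilde \alpha\), and we choose \(\tilde \beta\) long.

    Let \(\tilde \gamma = \tilde \alpha - p \tilde \beta\) be the first root of the \(\tilde \beta\)-string through \(\tilde \alpha\). We have \(p \geq 1\) because the angle is acute. Also \(p \leq 2\), because a string of four roots requires a short \(\tilde \beta\) in \(\mathsf G_2\). As \(\tilde \gamma - \tilde \beta\) is not a root, Chevalley's formula \cite[\S 4.3]{carter} for the action of a root element on a Chevalley basis reads
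    \[
        \Ad(x_{\tilde \beta}(1))\, e_{\tilde \gamma}
        = \sum_{i \geq 0} \pm e_{\tilde \gamma + i \tilde \beta}.
    \]
    The restrictions \(\beta\), \(\gamma\) of \(\tilde \beta\), \(\tilde \gamma\) are non-zero on \(\lambda\), and the component of this sum in \(\lie_\alpha \otimes k\) is \(\pm e_{\tilde \alpha}\). By lemma \ref{coordinates} and the equivariance of \(x_{\tilde \beta}\) we may write \(x_{\tilde \beta}(1) = X_\beta(a_1) X_{2 \beta}(a_2) \cdots\). Hence \(\pm e_{\tilde \alpha}\) equals \(N_{\beta \gamma}(a_1, e_{\tilde \gamma})\) if \(p = 1\), and \(N_{\beta \gamma}(a_1, e_{\tilde \gamma}) + N_{2 \beta, \gamma}(a_2, e_{\tilde \gamma})\) if \(p = 2\). The vectors \(e_{\tilde \alpha}\) span \(\lie_\alpha \otimes k\).
\end{proof}

\section{Elementary groups over local rings} \label{local}

In this section \(B\) is an arbitrary algebra over the local ring \(A\), and \(y\) is a variable.

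\begin{lemma} \label{cube}
    If \(\lambda\) and \(\mu\) are cocharacters of \(S\) and \(\lambda\) is strictly proper, then \(U(\mu)(y^3 B[y]) \leq \elem_\lambda(y B[y])\).
\end{lemma}
\begin{proof}
    Put \(D = \elem_\lambda(y B[y])\) and \(V_\delta = \lie_\delta \otimes_A B[y]\). By lemma \ref{coordinates} the group \(D\) contains \(X_\delta(y V_\delta)\) whenever \(\langle \delta, \lambda \rangle \neq 0\), and it remains to show that \(X_\alpha(y^3 V_\alpha) \subseteq D\) if \(\langle \alpha, \lambda \rangle = 0\). By descending induction we may assume this for \(2 \alpha, 3 \alpha, \ldots\). Then by (\ref{sum}) the set
    \[
        M = \{v \in V_\alpha \mid X_\alpha(y^3 v) \in D\}
    \]
    is closed under addition.

    Take \(\beta\), \(\gamma\), \(p\) as in lemma \ref{spanning}. The weights \(\beta\) and \(\gamma\) are linearly independent, so some cocharacter \(\nu\) is positive on both. Apply lemma \ref{coordinates} to \(U(\nu)\), grouping the factors \(X_\delta\) by the sign of \(\langle \delta, \lambda \rangle\):
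    \[
        X_\beta(a)\, X_\gamma(b)\, X_\beta(a)^{-1} = u_-\, u_0\, u_+.
    \]
    Only weights \(\delta = i \beta + j \gamma\) with \(i, j \geq 0\) occur, and the coordinate of weight \(\delta\) has bidegree \((i, j)\) in \((a, b)\). Such a weight vanishes on \(\lambda\) exactly when \(i = pj\), that is, when \(\delta = j \alpha\). Therefore
    \[
        u_0 = \prod_{j \geq 1} X_{j \alpha}(n_j(a, b))
    \]
    with \(n_j\) of bidegree \((pj, j)\). Differentiation in \(b\) at \(b = 0\) shows that \(n_1 = N_{\beta \gamma}\).

    Now substitute \((y a, y^{3 - p} b)\) for \((a, b)\), where \(a \in V_\beta\) and \(b \in V_\gamma\). The left hand side and \(u_\pm\) then lie in \(D\), so \(u_0 \in D\). The substitution multiplies \(n_j\) by \(y^{3j}\), so the factors of \(u_0\) with \(j \geq 2\) lie in \(D\) by induction. Thus \(N_{\beta \gamma}(a, b) \in M\). Since \(N_{\beta \gamma}\) is linear in \(b\), lemma \ref{spanning} gives \(M = V_\alpha\).
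\end{proof}

Let \(G_A^+(B) \leq G(B)\) be the subgroup generated by \(\uradical(Q)(B)\) for all parabolic subgroups \(Q \leq G_A\). The next proof is where the bound on the rank enters.

\begin{lemma} \label{dilation}
    Suppose that \(G_A\) has isotropic rank \(\geq 2\), and let \(P\) be a strictly proper pair in \(G_A\). If \(h(y) \in G_A^+(B[y])\) and \(h(0) = 1\), then \(h(y^n) \in \elem_P(y B[y])\) for some \(n \geq 1\).
\end{lemma}
\begin{proof}
    By (b) we may choose \(S\) so that \(P\) is defined by one of its cocharacters. For a strictly proper cocharacter \(\lambda\) of \(S\) let
    \[
        C_\lambda = \{
            g(y) \in G(B[y])
        \mid
            g(y^n) \in \elem_\lambda(y B[y]) \text{ for some } n \geq 1
        \}.
    \]
    This is a subgroup, since \(\elem_\lambda(y B[y])\) is stable under all substitutions \(y \mapsto y^n\). It is normalized by \(L(\lambda)(B)\), since \(L(\lambda)\) normalizes \(U(\pm \lambda)\). By lemma \ref{cube} it contains \(U(\mu)(y B[y])\) for every cocharacter \(\mu\) of \(S\), and hence it contains \(C_\mu\) if \(\mu\) is strictly proper. So \(C = C_\lambda\) does not depend on \(\lambda\).

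    By (\(*\)) the rational cocharacters that are not strictly proper form a finite union of subspaces of codimension \(\geq 2\). Such a union contains no hyperplane, so every \(\alpha \in \Psi\) vanishes on some strictly proper \(\lambda\). Then \(X_\alpha\) takes values in \(L(\lambda)\), and its \(B\)-points normalize \(C\). It follows that \(C\) is normalized by all \(U(\mu)(B)\), and also by \(G(A)\) in view of (c).

    Now (b) shows that for every parabolic subgroup \(Q \leq G_A\) the group \(C\) contains \(\uradical(Q)(y B[y])\) and is normalized by \(\uradical(Q)(B)\). These two groups generate \(\uradical(Q)(B[y])\), so \(G_A^+(B[y]) \leq C\, G_A^+(B)\). The elements of \(C\) become trivial at \(y = 0\), hence \(h \in C\).
\end{proof}

\section{Elementary curves}

A \textit{curve} over a \(K\)-algebra \(R\) is an element \(g(x) \in G(R[x])\) with \(g(0) = 1\). It is \textit{elementary at} a prime ideal \(\mathfrak p\) of \(R\) if its image in \(G(R_{\mathfrak p}[x])\) lies in \(G^+_{R_{\mathfrak p}}(R_{\mathfrak p}[x])\). We define the \textit{elementary subgroup} by
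\[
    \elem_G(R) = \{
        g(1)
    \mid
        g \text{ is a curve over } R \text{ elementary at all primes}
    \}.
\]
This is a subgroup of \(G(R)\). It is functorial in \(R\), because parabolic subgroups are preserved by base change. It is invariant under all automorphisms of \(G_R\), because they permute the parabolic subgroups of each \(G_{R_{\mathfrak p}}\).

\begin{lemma} \label{denominators}
    Let \(\Sigma\) be a multiplicative subset of a \(K\)-algebra \(R\).
    \begin{enumerate}

        \item If \(f \colon \mathbb A^d \to G\) is a pointed morphism over \(\Sigma^{-1} R\), then for some \(c \in \Sigma\) the morphism \(f(cv)\) lifts to a pointed morphism over \(R\).

        \item If pointed morphisms \(f, f' \colon \mathbb A^d \to G\) over \(R\) agree over \(\Sigma^{-1} R\), then \(f(cv) = f'(cv)\) for some \(c \in \Sigma\).

    \end{enumerate}
\end{lemma}
\begin{proof}
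    Present \(G\) by finitely many equations in an affine space, with the identity at the origin. A pointed morphism is then a solution of these equations in polynomials without constant terms. The substitution \(v \mapsto cv\) multiplies every coefficient of such a polynomial by a positive power of \(c\). So it can clear denominators, and it can kill a polynomial that vanishes over \(\Sigma^{-1} R\). For the second claim we kill the differences of the coordinates. For the first one we clear the denominators, lift the coordinates, and kill the values of the equations.
\end{proof}

From now on \(G\) has local isotropic rank \(\geq 2\). For \(s \in K\) write \(\mathcal D(s) = \Spec(K_s)\). A \textit{chart} over \(\mathcal D(s)\) is a pair of pointed \(K\)-morphisms \(f^\pm \colon \mathbb A^d \to G\) with the following property. There is a strictly proper pair \(P\) in \(G_{K_s}\) such that over \(K_s\) the morphisms \(f^\pm\) factor through \(U^\pm\) and admit pointed sections \(U^\pm \to \mathbb A^d\). If \(f^\pm\) is a chart over \(\mathcal D(s)\) and \(c \in K\), then \(f^\pm(cv)\) is a chart over \(\mathcal D(cs)\).

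By (a) and lemma \ref{denominators} every strictly proper pair over \(K_s\) has a chart. For \(s = 1\) this chart takes values in \(\elem_P\). Over each \(K_{\mathfrak m}\) a generic cocharacter of a maximal split torus is strictly proper, and it extends to a strictly proper cocharacter over a neighborhood of \(\mathfrak m\). So the domains of finitely many charts cover \(\Spec(K)\).

\begin{lemma} \label{patching}
    Let \(H \leq G\) be a subgroup functor containing the values of some charts whose domains cover \(\Spec(K)\). Let \(g\) be a curve over \(R\), and let \(r \in R\). If \(g\) is elementary at all primes not containing \(r\), then \(g(r^m x) \in H(R[x])\) for all large \(m\). In particular, \(\elem_G \leq H\).
\end{lemma}
\begin{proof}
    The set
    \[
        J = \{c \in R \mid g(z + cx)\, g(z)^{-1} \in H(R[x, z])\}
    \]
    is an ideal, as the substitutions \(x \mapsto ax\) and \(z \mapsto z + c'x\) show. It suffices to prove that \(J\) is not contained in any prime \(\mathfrak p \not\ni r\). Indeed, then \(r^m \in J\) for large \(m\), and we put \(z = 0\).

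    Among the given charts choose one, \(f^\pm\), over some \(\mathcal D(s)\) with \(s\) invertible in \(A = R_{\mathfrak p}\). Put \(B = A[x, z]\) and
    \[
        h(y) = g(z + xy)\, g(z)^{-1}.
    \]
    This is a curve over \(R[x, z]\) whose image lies in \(G_A^+(B[y])\). By lemma \ref{dilation} and the existence of pointed sections there is an identity
    \[
        h(y^n) = f^{\eps_1}(w_1(y)) \cdots f^{\eps_l}(w_l(y))
    \]
    in \(G(B[y])\), with signs \(\eps_j\) and vectors \(w_j \in (y B[y])^d\). After a substitution \(y \mapsto cy\) with \(c \in R \setminus \mathfrak p\), all \(w_j\) lift to \((y R[x, z, y])^d\). By lemma \ref{denominators}, after a further such substitution the identity holds in \(G(R[x, z, y])\). Putting \(y = 1\), we get \(c^n \in J\) for some \(c \notin \mathfrak p\).

    For the last claim take \(r = 1\) and put \(x = 1\).
\end{proof}

The opposite inclusion comes from the same lemma, applied over a localization of the base ring.

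\begin{lemma} \label{small}
    Let \(s \in K\), and let \(f \colon \mathbb A^d \to G\) be a pointed morphism that factors over \(K_s\) through the unipotent radical of a parabolic subgroup of \(G_{K_s}\). Then for all large \(m\) the morphism \(f(s^m v)\) takes values in \(\elem_G\).
\end{lemma}
\begin{proof}
    Let \(R = K[v_1, \ldots, v_d]\). The curve \(g(x) = f(xv)\) over \(R\) is elementary at all primes not containing \(s\). Choose a finite covering \(\Spec(K) = \bigcup_i \mathcal D(s_i)\) and strictly proper pairs \(P_i\) over \(K_{s_i}\). Apply lemma \ref{patching} over the base ring \(K_{s_i}\), with \(H = \elem_{P_i}\) and \(r = s\). It shows that \(g(s^m x) \in \elem_{P_i}(R_{s_i}[x])\) for all \(i\) and all large \(m\). So \(g(s^m x)\) is elementary at every prime of \(R\), and \(f(s^m v) \in \elem_G(R)\). The claim follows by specializing \(v\).
\end{proof}

\section{Generators and normality}

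For a subset \(W\) of a group, \(W^l\) denotes the set of products of \(l\) elements of \(W\).

\begin{theorem} \label{generators}
    Let \(G\) be a reductive group scheme over \(K\) of local isotropic rank \(\geq 2\). Let \(f_i^\pm\) be charts over a finite covering \(\Spec(K) = \bigcup_i \mathcal D(s_i)\), and let \(W_m(R)\) consist of all elements \(f_i^\pm(s_i^m v)\), where \(v\) has coordinates in \(R\), and their inverses. Then for every sufficiently large \(m\) we have
    \[
        \elem_G(R) = \langle W_m(R) \rangle
    \]
    for all \(K\)-algebras \(R\). Moreover, for such \(m\) there is \(l\) with \(W_m(R) \subseteq W_{m'}(R)^l\) for all \(m' \geq m\) and all \(R\).
\end{theorem}
\begin{proof}
    The morphisms \(f_i^\pm(s_i^m v)\) are again charts over \(\mathcal D(s_i)\). So \(\elem_G \leq \langle W_m \rangle\) for every \(m\) by lemma \ref{patching}, and the converse holds for large \(m\) by lemma \ref{small}.

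    To bound the length, adjoin variables \(\tau_i\), \(c_i\) to \(K\) subject to the relation \(\sum_i c_i \tau_i s_i = 1\), and call the resulting ring \(K'\). The morphisms \(f_i^\pm(\tau_i v)\) are charts over a covering of \(\Spec(K')\). By lemma \ref{patching} each generic generator \(f_j^\pm(s_j^m v) \in \elem_G(K'[v])\) is a word in their values. Let \(l\) bound the lengths of these finitely many words. For any \(m'\) the elements \(s_i^{m' + 1}\) generate the unit ideal, so there is a \(K\)-homomorphism \(K' \to K\) with \(\tau_i \mapsto s_i^{m'}\). Apply it to the words and specialize \(v\).
\end{proof}

Let us restate this in the terms of \cite{voronetsky}. An isotropic pinning of \(G_{K_s}\) of positive rank supplies a strictly proper pair \(P\), a root system \(\Psi\), and root homomorphisms \(t_\alpha \colon \mathbb A^{d_\alpha} \to G_{K_s}\) for \(\alpha \in \Psi\). The group law on \(\mathbb A^{d_\alpha}\) is addition twisted by a bilinear cocycle, and \(t_{2 \alpha}\) is the restriction of \(t_\alpha\) to a coordinate subspace. The products of the \(t_\alpha\) over the positive and over the negative indivisible roots are isomorphisms onto \(U^\pm\).

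By lemma \ref{denominators}, for all \(m\) starting from some \(m_0\) there are pointed \(K\)-morphisms \(t_\alpha^{(m)}\) lifting \(t_\alpha(s^m v)\) and satisfying \(t_\alpha^{(m + 1)}(v) = t_\alpha^{(m)}(sv)\). Any two choices agree for large \(m\). These are the root maps on the homotopes \(R^{(s^m)}\) from \cite{voronetsky}. The elementary group is defined there as the subgroup of \(G\) generated by the inverse systems \((t_\alpha^{(m)})_m\) in the ind-pro-completion of the category of set-valued functors on finitely presented \(K\)-algebras.

\begin{theorem} \label{root-form}
    Let \(G\) have local isotropic rank \(\geq 2\). Choose a finite covering \(\Spec(K) = \bigcup_i \mathcal D(s_i)\) and an isotropic pinning of positive rank over each \(K_{s_i}\). Then the following holds for all large \(m\).
    \begin{enumerate}

        \item The values of the \(t_\alpha^{(m)}\) generate \(\elem_G(R)\) for every \(R\). The ind-pro-group defined by the root maps is isomorphic to an ind-object, namely to \(\elem_G\) filtered by the word length in these generators.

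        \item The group laws and the polynomial maps in the commutator formulas, rescaled by \(s_i^m\), are defined over \(K\). The \(t_\alpha^{(m)}\) are homomorphisms and satisfy the rescaled commutator formulas.

    \end{enumerate}
    For a fixed Noetherian \(R\) and large \(m\) the element \(t_\alpha^{(m)}(v)\) depends only on \(s_i^m v\), so the generators are parametrized by principal ideals.
\end{theorem}
\begin{proof}
    Take \(t_{2 \alpha}^{(m_0)}\) to be the restriction of \(t_\alpha^{(m_0)}\). Let \(f_i^\pm\) be the products of the \(t_\alpha^{(m_0)}\) over the positive and over the negative indivisible roots of the \(i\)-th pinning. They form a chart. The morphism \(f_i^\pm(s_i^m v)\) is a product of the \(t_\alpha^{(m_0 + m)}\), and each of the latter is its restriction to a coordinate subspace. So theorem \ref{generators} holds with \(W_m\) replaced by the subfunctor \(Y_m \subseteq G\) of the values of all \(t_\alpha^{(m)}\) and their inverses. Images and finite unions of pro-objects are computed levelwise, so the ind-pro-group is the formal limit \(\varinjlim_n \varprojlim_{m'} Y_{m'}^n\). The inclusions
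    \[
        Y_{m'}^n \subseteq Y_m^n \subseteq Y_{m'}^{nl}
    \]
    hold for all \(m' \geq m\) with the same \(l\), and they identify this object with \(\varinjlim_n Y_m^n\).

    Next, let \(s = s_i\), and let \(F\) be one of the group laws or commutator maps. Its linear part has integer coefficients, and passing to \(s^{-m} F(s^m v)\) multiplies the coefficients of degree \(e\) by \(s^{m(e - 1)}\). Hence for large \(m\) the rescaled maps lift to maps \(F^{(m)}\) over \(K\). We take the lifts with the same monomials as \(F\), and such that raising \(m\) by one multiplies the coefficients of degree \(e\) by \(s^{e - 1}\). Then homogeneity and bilinearity are preserved, and so is, for large \(m\), any given polynomial identity between these maps. Raising \(m\) by one amounts to the substitution \(v \mapsto sv\) in the homomorphism identity and in the commutator formula. So both hold for large \(m\) by lemma \ref{denominators}.

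    Finally, if \(R\) is Noetherian, then \(s^n R \to R_s\) is injective for some \(n\), and so is \(G(s^n R) \to G(R_s)\). For \(m \geq m_0 + n\) the element \(t_\alpha^{(m)}(v)\) lies in \(G(s^n R)\), hence it is determined by its image \(t_\alpha(s^m v)\).
\end{proof}

\begin{theorem} \label{normal}
    Let \(G\) have local isotropic rank \(\geq 2\). There is a pointed morphism \(f \colon \mathbb A^N \to G\) such that \(\elem_G(R) = \langle f(R^N) \rangle\) for all \(K\)-algebras \(R\). The functor \(\elem_G\) preserves finite products, surjections, and direct limits. The subgroup \(\elem_G(R)\) is normal in \(G(R)\), and \(\elem_G\) is also generated by the \(G\)-equivariant morphism
    \[
        u \colon G \times \mathbb A^N \to G,
        \quad
        (g, v) \mapsto g f(v) g^{-1}.
    \]
    All generating morphisms from affine schemes give \(\elem_G\) the same ind-structure, namely that of theorem \ref{root-form}, and this ind-subgroup is normal as well.
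\end{theorem}
\begin{proof}
    Let \(f\) be the product of the morphisms \(f_i^\pm(s_i^m v)\) from theorem \ref{generators}, taken in independent variables. The claims about products, surjections, and direct limits follow, since \(f\) is pointed and \(G\) is finitely presented. Normality was observed right after the definition of \(\elem_G\). It implies that \(u\) takes values in \(\elem_G\) and generates it.

    Suppose that a morphism \(X \to G\) from an affine scheme takes values in \(\elem_G\). Its value at the universal point of \(X\) is a word in the values of any given generating morphism. By specialization all its values are such words of the same length. So the word filtrations of any two generating morphisms are cofinal in each other. Applied to \(u\), the same bound gives normality of the ind-subgroup.
\end{proof}

\begin{theorem} \label{parabolic}
    Let \(G\) have local isotropic rank \(\geq 2\), and let \(P\) be a strictly proper pair of opposite parabolic subgroups of \(G\). Then \(\elem_G = \elem_P\).
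\end{theorem}
\begin{proof}
    The pair \(P\) has a chart over the whole of \(\Spec(K)\), and the values of this chart are exactly the points of \(U^\pm\). Apply lemma \ref{patching}, and lemma \ref{small} with \(s = 1\).
\end{proof}

For the last theorem we use \cite[lemma 5]{luzgarev-stavrova}, which says the following. Let \(A\) be local, let \(G_A\) have isotropic rank \(\geq 2\), and let \(P\) be a strictly proper pair in \(G_A\). If the residue field is \(\mathbb F_2\), assume that \(\Phi\) has no components of type \(\mathsf B_2\) or \(\mathsf G_2\). Then there is \(n \geq 1\) such that for every \(A\)-algebra \(B\)
\begin{equation} \label{commutators}
    \elem_P(y^n B[y]) \leq [\elem_P(y B[y]), \elem_P(y B[y])].
\end{equation}

\begin{theorem} \label{perfect}
    Let \(G\) have local isotropic rank \(\geq 2\). Assume that no geometric fiber of \(G\) over a residue field \(K / \mathfrak m \cong \mathbb F_2\) has a simple factor of type \(\mathsf B_2\) or \(\mathsf G_2\). Then \(\elem_G(R)\) is perfect for every \(K\)-algebra \(R\).
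\end{theorem}
\begin{proof}
    Let \(H(R) = [\elem_G(R), \elem_G(R)]\), and let \(\mathfrak m\) be a maximal ideal of \(K\). By lemma \ref{small} there is a chart \(f^\pm\) with values in \(\elem_G\) over some \(\mathcal D(s) \ni \mathfrak m\). Put \(B = K_{\mathfrak m}[v]\). By (\ref{commutators}) both curves \(f^\pm(y^n v)\) are products of commutators of words in elements \(f^\pm(w)\) with \(w \in (y B[y])^d\). Clear the denominators as in the proof of lemma \ref{patching} and put \(y = 1\). We get \(f^\pm(c^n v) \in H(K[v])\) for some \(c \in K \setminus \mathfrak m\). Thus \(H\) contains the values of a chart over a neighborhood of each maximal ideal, and \(\elem_G \leq H\) by lemma \ref{patching}.
\end{proof}

\end{document}
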